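\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{IntroThm}{Theorem}
\newtheorem{IntroCor}[IntroThm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem*{IntroRems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
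\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\MGL}{{\mathrm{MGL}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\St}{{\mathrm{St}}}
\newcommand{\Tate}{{\mathrm{Tate}}}
\newcommand{\fin}{{\mathrm{fin}}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{The rate of convergence of Voevodsky's slice tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a perfect field of finite cohomological dimension. Levine showed that, with the exponential characteristic inverted, the slice filtration on the homotopy sheaf $\Pi_{r,q}\sE$ of a finite motivic spectrum is finite at each stalk. His bound for its length is quadratic in $r$. We replace it with a linear bound, which is attained over every such field. For a fixed finite spectrum we show that the tower converges twice as fast: the filtration vanishes beyond $r/2+o(r)$, and the slope $1/2$ cannot be lowered. The second result uses the nilpotence theorem of Devinatz, Hopkins and Smith.
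\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper is concerned with the length of the slice filtration on the bi-graded homotopy sheaves of a motivic spectrum. Our notation is that of \cite{LevineConv}, and is reviewed in \S\ref{sec:Background}.

Let $k$ be a perfect field of exponential characteristic $p$. To an object $\sE$ of the motivic stable homotopy category $\SH(k)$, Voevodsky \cite{VoevOpen} attaches the slice tower
\[
\ldots\to f_{n+1}\sE\to f_n\sE\to\ldots\to\sE .
\]
Write $\Pi_{r,q}\sE$ for the Nisnevich sheafification of $U\mapsto[\Sigma^r_{S^1}\Sigma^q_{\G_m}\Sigma^\infty_TU_+,\sE]$, and set
\[
\Fil^n_\Tate\Pi_{r,q}\sE:=\im(\Pi_{r,q}f_n\sE\to\Pi_{r,q}\sE).
\]
We call $\sE$ {\em $c$-connective} if $\Pi_{r,*}\sE=0$ for $r<c$. Let $d(\sE)$ be the infimum of the integers $e$ such that $\Pi_{*,q}\sE\otimes\Q=0$ for $q>e$. A spectrum is {\em cohomologically finite} if it is $c$-connective for some $c$ and has $d(\sE)<\infty$. If $k$ has finite cohomological dimension, this holds for all objects of $\SH_\fin(k)$, the thick subcategory generated by the Tate twists of smooth projective varieties. Levine's convergence theorem, in its quantitative form, reads as follows.

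\begin{IntroThm}[{\cite[theorem 4, theorem 7.3, remark 7.5]{LevineConv}}]\label{IntroThm:Levine}
Suppose that $\cd(k)<\infty$. Let $\sE$ be cohomologically finite and $0$-connective, take $x\in X\in\Sm/k$ and put $D=\cd(k)+\dim X$. Then for $r\ge0$ and $q\in\Z$ one has $(\Fil^n_\Tate\Pi_{r,q}\sE)_x[1/p]=0$ if
\[
n\ge\max(d(\sE),q+D)+rD+\tfrac12(r+1)(r+2).
\]
\end{IntroThm}

Later work has enlarged the class of fields and spectra for which the tower converges. R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{RSO} identify the slice completion of a cellular spectrum of finite type with its $\eta$-completion. Bachmann, Elmanto and {\O}stv{\ae}r \cite[theorem 5.3]{BEO} treat bounded below spectra, modulo an integer prime to $p$ and a power of $\rho=[-1]$, over fields of finite virtual cohomological dimension. Bachmann, Engelmann and Mattis \cite[appendix D]{BEM} adapt Levine's argument to imperfect extensions of $k$. Here we ask instead how fast the tower converges. Our first result is the optimal form of theorem~\ref{IntroThm:Levine}. Let $\cd'(k)\le\cd(k)$ be the supremum of the $\cd_\ell(k)$ over the primes $\ell\neq p$.

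\begin{IntroThm}\label{IntroThm:Linear}
Suppose that $\cd(k)<\infty$. Let $\sE$ be cohomologically finite and $0$-connective, take $x\in X\in\Sm/k$ and put $D=\cd'(k)+\dim X$. If
\[
n>\max(d(\sE),\,q+D+r),
\]
then $(\Pi_{r,q}f_n\sE)_x[1/p]=0$, and $(\Fil^n_\Tate\Pi_{r,q}\sE)_x[1/p]=0$.

Conversely, for each such $k$, and all $r,d\ge0$ and $q\in\Z$, there are a $0$-connective $\sE\in\SH_\fin(k)$ with $d(\sE)=-\infty$ and a point $x$ on a smooth $X$ of dimension $d$ such that $(\Fil^{q+D+r}_\Tate\Pi_{r,q}\sE)_x[1/p]\neq0$.
\end{IntroThm}

The term $d(\sE)$ cannot be lowered either (remarks~\ref{rems:Sharp}). Theorem~\ref{thm:Linear} gives a version for one prime at a time, which applies to all bounded below spectra.

The finite spectra that attain this bound depend on $r$. This leaves open the rate of convergence for a single finite spectrum, such as the sphere spectrum $\mS_k$. Our second result determines this rate.

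\begin{IntroThm}\label{IntroThm:Half}
Suppose that $\cd(k)<\infty$. Take $\sE\in\SH_\fin(k)$ and a real number $\lambda>1/2$. There is a constant $C$, depending only on $k$, $\sE$ and $\lambda$, such that the following holds for all $r,q\in\Z$ and all $x\in X\in\Sm/k$, with $D=\cd'(k)+\dim X$.
\begin{enumerate}
\item $(\Fil^n_\Tate\Pi_{r,q}\sE)_x[1/p]=0$ for $n\ge\max\bigl(0,\,q+D,\,\lambda(q+D+r)\bigr)+C$.
\item $(\Fil^n_\Tate\Pi_{r,q}\sE)_x[1/p]$ contains the torsion subgroup of $(\Pi_{r,q}\sE)_x[1/p]$ for $n\le\frac12(q+r)-C$.
\end{enumerate}
\end{IntroThm}

Thus, for fixed $q$ and $x$, every non-zero torsion element of $(\Pi_{r,q}\sE)_x[1/p]$ has slice filtration $r/2+o(r)$. For $\sE=\mS_\CC$, the terms $q+D$ and $\frac12(q+D+r)$ are both reached, and (1) fails for $\lambda=1/2$ (remarks~\ref{rems:SharpHalf}).

One of the estimates used in the proof also shows that the odd primes may be dropped from the hypothesis on $k$.

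\begin{IntroCor}\label{IntroCor:Two}
The filtration $(\Fil^*_\Tate\Pi_{r,q}\sE)_x[1/p]$ is finite for all $\sE\in\SH_\fin(k)$, all $r,q$ and all $x\in X\in\Sm/k$ if and only if $\cd_2(k)<\infty$. In that case its length satisfies the linear bound \eqref{eqn:TwoBound}.
\end{IntroCor}

\begin{IntroRems}
1. We use the qualitative convergence theorems of \cite{LevineConv,BEO} and the norm residue theorem \cite{VBK}. We prove nothing about $p$-torsion.\\
2. For $k$ algebraically closed of characteristic zero and $D=0$, theorem~\ref{IntroThm:Linear} can be extracted from Levine's comparison with classical homotopy groups \cite{LevineComp}. In that setting the slice filtration on $\Pi_{r,0}\mS_k(k)=\pi^s_r$ is a re-indexing of the Adams-Novikov filtration \cite{LevineANSS}. Theorem~\ref{IntroThm:Half}(1) then becomes the known consequence of the nilpotence theorem that the Adams-Novikov filtration of $\pi^s_r$ has length $o(r)$. Our constant $C$ is not effective, and we do not determine the exact order of the error term.\\
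3. The idea of obtaining vanishing lines of small slope from the nilpotence theorem and the finite complexes of J.~Smith is due to Hopkins and Smith; see \cite{HPS}. The nilpotence theorem fails in $\SH(k)$, where $\eta$ is not nilpotent. We apply it after \'etale localization, and show that this localization loses no information on $\Pi_{r,q}f_n\sE$ once $n\ge q+D$ and $n>d(\sE)$. This accounts for the term $q+D$ in theorem~\ref{IntroThm:Half}.
\end{IntroRems}

Here is an outline of the paper. Notation and standard facts are collected in \S\ref{sec:Background}, and \S\ref{sec:Dual} describes the effect on the slice tower of smashing with a dualizable spectrum. In \S\ref{sec:Motives} we prove the linear bound for motives with finite coefficients, and in \S\ref{sec:Linear} we deduce theorem~\ref{IntroThm:Linear}. The comparison with \'etale motivic spectra is made in \S\ref{sec:Etale}. In \S\ref{sec:Smith} we construct finite spectra with highly connected effective covers and prove the nilpotence statement that we need. Theorem~\ref{IntroThm:Half} and corollary~\ref{IntroCor:Two} are proved in \S\ref{sec:Finale}. An appendix supplies a vanishing line for the Adams-Novikov $E_2$-term.

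\section{Background and notation}\label{sec:Background}
Throughout, $k$ is a perfect field of exponential characteristic $p$, and $\ell$ is a prime different from $p$. {\em From now on $p$ is inverted}: $\SH(k)$ stands for $\SH(k)[1/p]$, and similarly for all homotopy sheaves. We write $X_+$ for $\Sigma^\infty_TX_+$, $\sE/\ell$ for the cone of $\ell\cdot\id_\sE$, and $\sE_{(\ell)}$, $\sE_\Q$ for the usual localizations. We say that $\sE$ is {\em $\ell$-torsion} if $\sE[1/\ell]=0$. The motivic Eilenberg-MacLane spectrum of an abelian group $A$ is $MA$. A field is {\em non-real} if $-1$ is a sum of squares in it; this is so if its $2$-cohomological dimension is finite.

An object is {\em $n$-effective} if it lies in the localizing subcategory generated by the $\Sigma^j_{\G_m}X_+$ with $j\ge n$ and $X\in\Sm/k$. The map $f_n\sE\to\sE$ is the universal map from an $n$-effective object, and $s_n\sE$ is the cone of $f_{n+1}\sE\to f_n\sE$. The functors $f_n$ and $s_n$ are exact and preserve sums, so they commute with the localizations above. In the term ``$c$-connective'' we allow $c$ to be real. The smash product of a $c$-connective and a $c'$-connective object is $(c+c')$-connective.

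For an extension field $F$ of $k$, the group $\Pi_{r,q}\sE(F)$ is defined by passing to the limit over smooth models. It can be computed after base change to $F$ \cite[appendix A]{Hoyois}, and it injects into the value on the perfect closure of $F$ \cite[proposition A.1]{LevineConv}. For $x\in X\in\Sm/k$, let $F_x$ be the fraction field of $\sO^h_{X,x}$. By a theorem of Morel (see the proof of \cite[theorem 7.3]{LevineConv}) and by \cite[II, \S4.2]{Serre},
\begin{equation}\label{eqn:Stalk}
(\Pi_{r,q}\sE)_x\hookrightarrow\Pi_{r,q}\sE(F_x),\qquad\cd_\ell(F_x)\le\cd_\ell(k)+\dim X.
\end{equation}
Vanishing statements for stalks therefore reduce to statements for fields. Base change to a perfect extension field preserves $n$-effective objects, $c$-connective objects, and objects with $\Pi_{*,q}=0$ for $q\ge n$. In particular it commutes with $f_n$.

We will use the following known facts.

\begin{prop}\label{prop:Facts}
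1. If $\sE$ is $c$-connective, so are $f_n\sE$ and $s_n\sE$. If in addition $n>d(\sE)$, then $(f_n\sE)_\Q=0$.\\
2. For a $0$-effective $\sG$ the following are equivalent: $\sG$ is $0$-connective; $\Pi_{r,0}\sG=0$ for $r<0$; $\sG$ lies in the closure of the $X_+$, $X\in\Sm/k$, under homotopy colimits and extensions.\\
3. We have $s_0\mS_k\cong M\Z$, and each slice $s_n\sE$ is a module over $M\Z$. In particular, $s_n\sE/\ell$ is a retract of $M\Z/\ell\wedge s_n\sE$.
\end{prop}

For (1) see \cite[lemma 6.5 and the proof of lemma 6.6]{LevineConv}, for (2) see \cite[proposition 4]{BachSlices}, and for (3) see \cite{LevineHC,Pelaez}.

\begin{thm}[{\cite[theorem 5.3]{BEO}}]\label{thm:Separated}
Suppose that $k$ is non-real and that $\cd_\ell(k)<\infty$. If $\sG\in\SH(k)$ is $c$-connective for some $c$, then
$\bigcap_n\Fil^n_\Tate\Pi_{r,q}(\sG/\ell)(k)=0$ for all $r,q$.
\end{thm}

The $\rho$-torsion hypothesis of \cite{BEO} is automatic here, because $\rho$ is nilpotent over a non-real field. When $\cd(k)<\infty$, which is all we need for theorems~\ref{IntroThm:Linear} and~\ref{IntroThm:Half}, the statement is a case of theorem~\ref{IntroThm:Levine}.

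\section{Dualizable spectra and the slice tower}\label{sec:Dual}
Each object of $\SH_\fin(k)$ is dualizable, by Atiyah duality, and this is the only property of finite spectra that we need. Let $\sE$ be a dualizable object of $\SH(k)$ or of $\SH(k)_{(\ell)}$. The unit of either category is compact, so $\sE$ and its dual $\sE^\vee$ are compact. Each of them is therefore $c$-connective and $a$-effective for suitable integers $c$ and $a$. We fix an integer $w(\sE)$ such that $\sE^\vee$ is $(-w(\sE))$-effective. For $Y$ smooth and projective one can take $w(Y_+)=\dim Y$.

\begin{lem}\label{lem:Dual}
Let $\sE$ be dualizable and $c$-connective, put $w=w(\sE)$, and let $\sG$ be any object of the same category.\\
1. The map $f_n(\sE\wedge f_m\sG)\to f_n(\sE\wedge\sG)$ is an isomorphism for $n\ge m+w$.\\
2. Let $\mu$ be a real number. If $f_n\sG$ is $\mu n$-connective for all $n$, then $f_n(\sE\wedge\sG)$ is $(\mu(n-w)+c)$-connective for all $n$.\\
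3. If $\cd_2(k)<\infty$, then $d(\sE)\le w$.
\end{lem}

\begin{proof}
Let $\sG'$ be the cone of $f_m\sG\to\sG$. If $\sW$ is $n$-effective, then $\sW\wedge\sE^\vee$ is $m$-effective, so
\[
[\sW,\sE\wedge\sG']=[\sW\wedge\sE^\vee,\sG']=0.
\]
Hence $f_n(\sE\wedge\sG')=0$, which is (1). For (2), take $m=n-w$ and use proposition~\ref{prop:Facts}(1).

In (3) we have $d(\mS_k)\le0$ by \cite[proposition 6.9]{LevineConv}, so $(f_1\mS_k)_\Q=0$. By (1), $(f_n\sE)_\Q=0$ for $n>w$. Since $\Pi_{r,n}\sE=\Pi_{r,n}f_n\sE$, this gives $d(\sE)\le w$.
\end{proof}

\section{Motives with finite coefficients}\label{sec:Motives}
We identify $M\Z_{(\ell)}$-modules with Voevodsky's motives with $\Z_{(\ell)}$-coefficients \cite[theorem 5.8]{HKO}, so that $M\Z_{(\ell)}\wedge X_+$ is the motive $M(X)$. The next lemma is a variant of an argument of Bondarko \cite{Bondarko}; we need to keep track of the twists and shifts.

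\begin{lem}\label{lem:Gabber}
Let $\sC$ be the smallest class of motives that is closed under extensions and retracts and contains $\Sigma^i_{S^1}\Sigma^j_{\G_m}M(Y)$ for all $i,j\ge0$ and all smooth projective $Y$. Then $M(X)\in\sC$ for every $X\in\Sm/k$.
\end{lem}

\begin{proof}
We may assume $X$ is irreducible, and we argue by induction on $\dim X$. Let $U\subset X$ be a dense open subscheme and let $K$ be the cone of $M(U)\to M(X)$. Stratify $X\setminus U$ by smooth subschemes. The Gysin triangles show that $K$ is an iterated extension of motives $\Sigma^j_{S^1}\Sigma^j_{\G_m}M(Z)$ with $j\ge1$, $Z$ smooth and $\dim Z<\dim X$. Thus both $K$ and $\Sigma^{-1}_{S^1}K$ lie in $\sC$, and $M(X)\in\sC$ if and only if $M(U)\in\sC$.

Apply Gabber's theorem on alterations \cite[expos\'e X, theorem 2.1]{ILO} to a projective model of $k(X)$. We obtain a smooth projective $Y$, dense open subschemes $U'\subset Y$ and $U\subset X$, and a finite flat map $U'\to U$ of degree prime to $\ell$. Then $M(U')\in\sC$ by the first paragraph, and $M(U)$ is a retract of $M(U')$.
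\end{proof}

For $Y$ smooth and projective of pure dimension $m$, Poincar\'e duality gives
\begin{equation}\label{eqn:PD}
\Pi_{r,q}(M\Z/\ell\wedge Y_+)(k)\cong H^{2m-r-q}(Y,\Z/\ell(m-q)).
\end{equation}

\begin{lem}\label{lem:BL}
Suppose that $\cd_\ell(k)\le D$, and let $Y\in\Sm/k$ have dimension $m$.\\
1. $H^i(Y,\Z/\ell(j))=0$ for $i>2m+D$ and all $j$.\\
2. For $j\ge m+D$, the map $H^i(Y,\Z/\ell(j))\to H^i_\et(Y,\mu_\ell^{\otimes j})$ is bijective for all $i$.
\end{lem}

\begin{proof}
The complex $\Z/\ell(j)$ is zero for $j<0$. For $j\ge0$ it is $\tau_{\le j}R\epsilon_*\mu_\ell^{\otimes j}$, where $\epsilon$ is the map from the \'etale to the Zariski site of $Y$ \cite[theorem 6.17]{VBK}. An affine open subscheme of $Y$ has $\ell$-cohomological dimension at most $m+D$, so $R^i\epsilon_*\mu_\ell^{\otimes j}=0$ for $i>m+D$. This gives (2). It also gives (1), since Zariski cohomology on $Y$ vanishes in degrees greater than $m$.
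\end{proof}

\begin{lem}\label{lem:Motives}
Suppose that $\cd_\ell(k)\le D$. If $\sG\in\SH(k)$ is $0$-effective and $0$-connective, then $\Pi_{r,q}(M\Z/\ell\wedge\sG)(k)=0$ for $q+D+r<0$.
\end{lem}

\begin{proof}
Consider the objects $\sW$ with $\Pi_{r,q}(\sW/\ell)(k)=0$ whenever $q+D+r<0$. For each $q$, this is a lower bound on the connectivity of a mapping spectrum with compact source. The class of such $\sW$ is therefore closed under homotopy colimits, extensions and retracts. It is also stable under $\Sigma_{\G_m}$. By \eqref{eqn:PD} and lemma~\ref{lem:BL}(1), it contains $M(Y)$ for $Y$ smooth and projective. By lemma~\ref{lem:Gabber} it contains every $M(X)$, and by proposition~\ref{prop:Facts}(2) it contains $M\Z_{(\ell)}\wedge\sG$.
\end{proof}

\section{The linear bound}\label{sec:Linear}
The vanishing range of lemma~\ref{lem:Motives} applies to all the slices of a spectrum at once. Hence nothing is lost in passing from the slices to the spectrum.

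\begin{prop}\label{prop:Vanishing}
Let $F$ be a non-real extension field of $k$ with $\cd_\ell(F)\le D$. Let $\sG\in\SH(k)$ be $n$-effective and $c$-connective, and suppose that
\[
q+D+r<n+c.
\]
1. We have $\Pi_{r,q}(\sG/\ell)(F)=0$.\\
2. If $\sG$ is $\ell$-torsion, then $\Pi_{r,q}\sG(F)=0$.
\end{prop}

\begin{proof}
After base change to the perfect closure of $F$, we may assume that $F=k$. After rounding $c$ up and suspending, we may assume that $n=c=0$.

For $j\ge0$, the slice $s_j\sG$ is $0$-effective and $0$-connective. Lemma~\ref{lem:Motives} and proposition~\ref{prop:Facts}(3) give $\Pi_{r,q}(s_j\sG/\ell)(k)=0$. Thus every element of $\Pi_{r,q}(\sG/\ell)(k)$ lifts to $f_j(\sG/\ell)$ for all $j$, and (1) follows from theorem~\ref{thm:Separated}.

Now let $\sG$ be $\ell$-torsion. Since $X_+$ is compact, each map $X_+\to\sG$ with $X\in\Sm/k$ extends over $X_+/\ell^e$ for some $e$. Taking the sum over all such maps, we get a distinguished triangle
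\[
\sG_0\to\sG\to\sG_1\to\Sigma_{S^1}\sG_0
\]
in which $\sG_0$ is a sum of objects $X_+/\ell^e$ and $\Pi_{0,0}\sG_0\to\Pi_{0,0}\sG$ is surjective. By (1), $\Pi_{r,q}\sG_0(k)=0$. The object $\sG_1$ is $0$-effective and has $\Pi_{i,0}\sG_1=0$ for $i\le0$, so it is $1$-connective by proposition~\ref{prop:Facts}(2). Hence (1) gives $\Pi_{r+1,q}(\sG_1/\ell)(k)=0$, and multiplication by $\ell$ is injective on $\Pi_{r,q}\sG_1(k)$. As $\sG_1$ is $\ell$-torsion, this group is zero. Therefore $\Pi_{r,q}\sG(k)=0$.
\end{proof}

\begin{thm}\label{thm:Linear}
Let $k$ be any perfect field and let $\sE\in\SH(k)$ be $c$-connective. Let $F$ be a non-real extension field of $k$ with $\cd_\ell(F)\le D$, and suppose that $n>q+D+r-c$.\\
1. The group $\Pi_{r,q}f_n\sE(F)$ is $\ell$-divisible. It is uniquely $\ell$-divisible if $n>q+D+r-c+1$.\\
2. If also $n>d(\sE)$, then $\Pi_{r,q}f_n\sE(F)_{(\ell)}=0$, and $\Fil^n_\Tate\Pi_{r,q}f_m\sE(F)_{(\ell)}=0$ for all $m\in\Z$.
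\end{thm}

\begin{proof}
The object $f_n\sE$ is $n$-effective and $c$-connective, so (1) follows from proposition~\ref{prop:Vanishing}(1) in degrees $r$ and $r+1$. If $n>d(\sE)$, then $(f_n\sE)_{(\ell)}$ is $\ell$-torsion, and proposition~\ref{prop:Vanishing}(2) applies. The last assertion holds because $f_nf_m\cong f_{\max(n,m)}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{IntroThm:Linear}]
The vanishing follows from \eqref{eqn:Stalk} and theorem~\ref{thm:Linear}(2), applied to each $\ell\neq p$.

For the converse, put $D=\cd'(k)+d$ and $n=q+D+r$. Choose $\ell\neq p$ with $\cd_\ell(k)=\cd'(k)$, and let
\[
\sE=\Sigma^n_{\G_m}\mS_k/\ell^2.
\]
This is a $0$-connective finite spectrum with $\sE_\Q=0$. It is $n$-effective, so that $\Fil^n_\Tate\Pi_{r,q}\sE=\Pi_{r,-r-D}(\mS_k/\ell^2)$. We must find a non-zero stalk of this sheaf.

Let $\zeta$ be a primitive root of unity of order $\ell^2$. The field $k(\sqrt{-1},\zeta)$ has the same $\ell$-cohomological dimension as $k$, so it has a finite extension $k'$ with $H^{D-d}_\et(k',\Z/\ell)\neq0$ \cite[I, \S3.3, \S4.1]{Serre}. Let $x$ be the generic point of $X=\A^d_{k'}$ and let $F=k(x)$. Then $H^D_\et(F,\Z/\ell)\neq0$. By the norm residue theorem, some symbol $\{u_1,\ldots,u_D\}$ has non-zero image in this group.

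Since $-1$ is a square in $F$, we have $\ell^2[\zeta]=[\zeta^{\ell^2}]=0$ in $K^{MW}_1(F)$ \cite[chapter 3]{MorelA1}. So $[\zeta]\in\Pi_{0,-1}\mS_k(F)$ is the boundary of a class $\tau\in\Pi_{1,-1}(\mS_k/\ell^2)(F)$. The image of $\tau$ under $\mS_k/\ell^2\to M\Z/\ell$ generates $H^0(F,\Z/\ell(1))=\mu_\ell$. The Moore spectrum $\mS_k/\ell^2$ inherits a unital multiplication from topology. The map to $M\Z/\ell$ is multiplicative, because a map $\mS_k/\ell^2\wedge\mS_k/\ell^2\to M\Z/\ell$ is determined by its restriction to the bottom cell. Hence
\[
\tau^r[u_1]\cdots[u_D]\in\Pi_{r,-r-D}(\mS_k/\ell^2)(F),
\]
with any bracketing, has non-zero image in $H^D_\et(F,\mu_\ell^{\otimes(r+D)})$.
\end{proof}

\begin{rems}\label{rems:Sharp}
1. For $r\ge0$, the spectrum $\sE=\Sigma^r_{S^1}\Sigma^e_{\G_m}\mS_k$ is $0$-connective and has $d(\sE)=e$. By Morel's theorem, $\Fil^e_\Tate\Pi_{r,q}\sE(F)=K^{MW}_{e-q}(F)[1/p]$. This is non-zero for $q=e$, and for every $q$ if $F\supset\CC$. So the term $d(\sE)$ in theorem~\ref{IntroThm:Linear} cannot be lowered.\\
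2. With $\ell$ as in the last proof, $\bigoplus_{n\in\Z}\Sigma^n_{\G_m}\mS_k/\ell^2$ is cohomologically finite and attains the bound $q+D+r$ for all $r,d\ge0$ and all $q$ at once. Theorem~\ref{IntroThm:Half} therefore does not extend to cohomologically finite spectra.
\end{rems}

\section{\'Etale localization}\label{sec:Etale}
In this section and the next we assume that $\cd(k)<\infty$. Let $\SH_\et(k)$ be the localization of $\SH(k)$ at the \'etale hypercovers. The localization functor $L:\SH(k)\to\SH_\et(k)$ is symmetric monoidal, preserves homotopy colimits and commutes with extension of the base field.

\begin{thm}[Bachmann {\cite[\S5, theorems 6.5 and 6.6]{BachRigid}}]\label{thm:Rigid}
1. The unit $L\mS_k$ is a compact object of $\SH_\et(k)$.\\
2. The $\ell$-completion of $\SH_\et(k)$ is equivalent, as a symmetric monoidal $\infty$-category, to the category of $\ell$-complete hypersheaves of spectra on the small \'etale site of $k$. Under this equivalence $\G_m$ is a twisted form of $S^1$.
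\end{thm}

Taking the completed stalk in (2) gives a symmetric monoidal functor $\omega$ from $\SH(k)$ to $\ell$-complete spectra. It preserves homotopy colimits and sends $T$ to the $\ell$-complete $2$-sphere. Moreover, $\omega(\sG)=0$ if and only if $L\sG/\ell=0$.

The \'etale sheafification of $\Z/\ell(j)$ is $\mu_\ell^{\otimes j}$ for $j\ge0$ \cite[theorem 10.2]{MVW}, and \'etale cohomology satisfies homotopy invariance and the projective bundle formula. So $L(M\Z/\ell)$ represents \'etale cohomology, and $L$ induces the comparison map of lemma~\ref{lem:BL}(2). For any $\sG$, write
\[
L_{r,q}(\sG):\Pi_{r,q}\sG(k)\to[L\Sigma^r_{S^1}\Sigma^q_{\G_m}\mS_k,L\sG]_{\SH_\et(k)}
\]
for the map induced by $L$. The following result is in the spirit of the comparison theorems of \cite{LevineComp,BEO}. What matters for us is its explicit range.

\begin{prop}\label{prop:Etale}
Suppose that $\cd_\ell(k)\le D$. Let $\sG$ be $n$-effective, $\ell$-torsion, and $c$-connective for some $c$. If $n\ge q+D$, then $L_{r,q}(\sG)$ is injective for all $r$.
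\end{prop}

\begin{proof}
Fix $q$, and call $\sW$ {\em good} if $L_{r,q}(\sW)$ is bijective for all $r$. By theorem~\ref{thm:Rigid}(1), the good objects form a localizing subcategory.

Let $Y$ be smooth and projective of pure dimension $m$, and take $j\ge n$. Since $L$ preserves duals, \eqref{eqn:PD} identifies $L_{r,q}(M\Z/\ell\wedge\Sigma^j_{\G_m}Y_+)$ with the map from motivic to \'etale cohomology of $Y$ in weight $m-q+j\ge m+D$. This is bijective by lemma~\ref{lem:BL}(2). By lemma~\ref{lem:Gabber}, $M\Z/\ell\wedge\sW$ is therefore good for every $n$-effective $\sW$.

It follows that $s_j\sG/\ell$ is good for $j\ge n$. As $s_j\sG$ is $\ell$-torsion, it is the homotopy colimit of the objects $\Sigma^{-1}_{S^1}s_j\sG/\ell^e$, so it is good too. Hence the cone $\sG/f_j\sG$ is good for all $j\ge n$. For $j$ large, $\Pi_{r,q}f_j\sG(k)=0$ by proposition~\ref{prop:Vanishing}(2), so $\Pi_{r,q}\sG(k)$ injects into $\Pi_{r,q}(\sG/f_j\sG)(k)$. The result follows from the naturality of $L_{r,q}$.
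\end{proof}

\section{Smith spectra}\label{sec:Smith}
We now introduce motivic forms of the finite complexes constructed by J.~Smith \cite[appendix C]{RavOrange}.

\begin{Def}\label{Def:Smith}
Let $X=(\P^a)^m$, and let $e\in\Z_{(\ell)}[\fS_m]$ be an idempotent, where $\fS_m$ permutes the factors of $X$. Let $\sP$ be the summand of $(X_+)_{(\ell)}$ defined by $e$, and let $P$ be the corresponding summand of the classical spectrum $(\Sigma^\infty(\CC\P^a)^m_+)_{(\ell)}$. If $P\neq0$, we call $\sP$ a {\em Smith spectrum} and $P$ its {\em topological form}.
\end{Def}

For $m=0$ we get $(\mS_k)_{(\ell)}$. A Smith spectrum is dualizable in $\SH(k)_{(\ell)}$, $0$-effective and $0$-connective. Its motive is a sum of Tate motives, one for each element of a homogeneous basis of the non-zero free $\Z_{(\ell)}$-module $H_*(P)$. We put
\[
E^{s,n}(P):=\Ext^{s,2n}_{MU_*MU}(MU_*,MU_*P).
\]
For the sphere, the next formula was conjectured by Voevodsky \cite{VoevOpen} and is proved in \cite{LevineComp,RSO}. The same argument applies here.

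\begin{lem}\label{lem:Slices}
For a Smith spectrum $\sP$ with topological form $P$, we have
\[
s_n\sP\cong\bigoplus_{s\ge0}\Sigma^{-s}_{S^1}\Sigma^n_TM E^{s,n}(P).
\]
\end{lem}

\begin{proof}
By \cite[proposition 8.2, theorem 8.5]{Hoyois} and \cite{Spitzweck}, we have $\Pi_{n,n}\MGL(k)=MU_{2n}[1/p]$ and $s_n\MGL\cong\Sigma^n_TM(MU_{2n}[1/p])$. These identifications are compatible with the natural map
\begin{equation}\label{eqn:Edge}
\Pi_{n,n}\sW(k)=\Pi_{n,n}f_n\sW(k)\to\Pi_{n,n}s_n\sW(k)
\end{equation}
for $\sW=\MGL$. Let $\overline{\MGL}$ be the cone of the unit of $\MGL$, and put
\[
\sW^s=\MGL\wedge\overline{\MGL}{}^{\wedge s}\wedge\sP,\qquad C^s=\Pi_{n,n}\sW^s(k).
\]
The object $\sW^s$ is a retract of a sum of copies of the $\Sigma^i_T\MGL_{(\ell)}$, $i\ge0$, with finitely many copies for each $i$. So $C^s$ is a finitely generated free $\Z_{(\ell)}$-module, \eqref{eqn:Edge} is bijective for $\sW^s$, and $s_n\sW^s\cong\Sigma^n_TMC^s$.

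The Adams tower of $\sP$ has terms $\Sigma^{-s}_{S^1}\overline{\MGL}{}^{\wedge s}\wedge\sP$ and layers $\Sigma^{-s}_{S^1}\sW^s$. Its boundary maps make $C^*$ a complex. This is the part of degree $2n$ of the normalized cobar complex of $MU_*P$. Indeed, the Hopf algebroid of $\MGL$ in these bidegrees is that of $MU$ \cite{NSO}. The $\MGL$-homology of $(\P^a)^m$ and the $MU$-homology of $(\CC\P^a)^m$ are both free on the classes dual to the monomials in the Chern classes of the factors. In these bases the coaction and the action of $\fS_m$ are given by the same formulas.

Since $\overline{\MGL}$ is $1$-effective \cite{Spitzweck}, the Adams tower becomes finite on applying $s_n$. Thus $s_n\sP$ lies in the thick subcategory generated by $\Sigma^n_TM\Z_{(\ell)}$, and
\[
\Pi_{n-s,n}s_n\sP(k)=H^s(C^*)=E^{s,n}(P).
\]
As $M\Z=s_0\mS_k$, the graded ring $[\Sigma^*_{S^1}M\Z_{(\ell)},M\Z_{(\ell)}]=\Pi_{*,0}M\Z_{(\ell)}(k)$ is $\Z_{(\ell)}$, placed in degree zero. The thick subcategory in question is therefore equivalent to the category of perfect complexes of $\Z_{(\ell)}$-modules, with $\Pi_{n+*,n}(-)(k)$ corresponding to homology. Such a complex is the sum of its shifted homology groups.
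\end{proof}

\begin{prop}\label{prop:Smith}
For each integer $M\ge2$ there is a Smith spectrum $\sP$ such that $f_n\sP$ is $(1-\frac1M)n$-connective for all $n\in\Z$. If $\ell>M$, one can take $\sP=(\mS_k)_{(\ell)}$.
\end{prop}

\begin{proof}
Put $\mu=1-\frac1M$. By proposition~\ref{prop:Line} we can choose $\sP$, equal to $(\mS_k)_{(\ell)}$ if $\ell>M$, so that $E^{s,j}(P)=0$ for $s>j/M$. By lemma~\ref{lem:Slices}, $s_j\sP$ is $\mu j$-connective for all $j$. So for $r<\mu n$ and $j\ge n$, the map $\Pi_{r,q}f_j\sP\to\Pi_{r,q}f_n\sP$ is surjective. By lemma~\ref{lem:Dual}(3) and theorem~\ref{IntroThm:Linear}, any given stalk of its source vanishes for $j$ large.
\end{proof}

\begin{prop}\label{prop:Nilpotent}
Let $\sP$ be a Smith spectrum, and let $g:\sY\to(\mS_k)_{(\ell)}$ be the fiber of the coevaluation map $(\mS_k)_{(\ell)}\to\sP^\vee\wedge\sP$. Then $L(g^{\wedge N})=0$ for some $N\ge1$.
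\end{prop}

\begin{proof}
The dual of $g$ is the cofiber $u:(\mS_k)_{(\ell)}\to\sZ$ of the evaluation map of $\sP$. Let $\sZ_\infty$ be the homotopy colimit of the sequence
\[
(\mS_k)_{(\ell)}\xrightarrow{\ u\ }\sZ\xrightarrow{\id\wedge u}\sZ^{\wedge2}\xrightarrow{\id\wedge u}\ldots
\]
It is enough to show that $L\sZ_\infty=0$. For then $L(u^{\wedge N})=0$ for some $N$ by theorem~\ref{thm:Rigid}(1), and we may dualize.

Since $\cd(k)<\infty$, the category $\SH(k)_\Q$ is that of rational motives; see the proof of \cite[proposition 6.9]{LevineConv}. Thus $\sP_\Q$ has an invertible summand, and its evaluation map is split surjective. So $u_\Q=0$ and $\sZ_\infty$ is $\ell$-torsion. It remains to prove that $\omega(\sZ_\infty)=0$.

The object $M\Z/\ell\wedge\sP$ has a Tate twist of $M\Z/\ell$ as a summand, so $\omega(\sP)\neq0$. Since $\P^i/\P^{i-1}\cong T^{\wedge i}$, the spectrum $\omega(\sP)$ is a retract of a finite extension of $\ell$-complete spheres of even dimension. Hence $MU_*\omega(\sP)$ is a non-zero finitely generated free module over $MU_*\otimes\Z_\ell$, and the evaluation map of $\omega(\sP)$ is surjective on $MU$-homology. The map $S^0\to\omega(\sZ)$ given by $\omega(u)$ therefore becomes null on smashing with $MU$. The nilpotence theorem \cite[theorem 1]{DHS} says that a map from a finite spectrum with this property has a null smash power. So $\omega(u^{\wedge N})=0$ for some $N$, and $\omega(\sZ_\infty)=0$.
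\end{proof}

\section{The rate of convergence for finite spectra}\label{sec:Finale}
We prove a stronger form of theorem~\ref{IntroThm:Half}(1): in the stated range, a bounded number of steps in the tower already gives the zero map.

\begin{thm}\label{thm:Half}
Suppose that $\cd(k)<\infty$. Let $\sE\in\SH(k)$ be dualizable and take $\lambda>1/2$. There is an integer $C\ge0$ such that the map
\[
\Pi_{r,q}f_{m+C}\sE(F)\to\Pi_{r,q}f_m\sE(F)
\]
is zero for all integers $r,q,D$, all extension fields $F$ of $k$ with $\cd'(F)\le D$, and all
\[
m\ge\max\bigl(C,\,q+D,\,\lambda(q+D+r)\bigr).
\]
\end{thm}

\begin{proof}
We may assume that $F$ is perfect; it is non-real because $k$ is. Choose an integer $M\ge2$ with $2-\frac1M\ge\frac1\lambda$ and put $\mu=1-\frac1M$. As $m\ge0$, the hypothesis gives
\begin{equation}\label{eqn:Slope}
q+D+r\le(1+\mu)m.
\end{equation}
Put $n=m+C$. It is enough to show that the map is zero after localization at each $\ell\neq p$. In doing so we will impose finitely many lower bounds on $C$.

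Suppose that $\sG$ is dualizable in $\SH(k)_{(\ell)}$, and that for some $b$ the object $f_j\sG$ is $(\mu j-b)$-connective for all $j$. Then
\begin{equation}\label{eqn:Fast}
\Pi_{r,q}f_n\sG(F)=0\quad\text{if }C>\max(b,w(\sG)).
\end{equation}
Indeed, $f_n\sG$ is $\ell$-torsion by lemma~\ref{lem:Dual}(3), and $q+D+r<n+(\mu n-b)$ by \eqref{eqn:Slope}. So proposition~\ref{prop:Vanishing}(2) applies.

First take $\ell>M$, and let $\sE$ be $c$-connective. By proposition~\ref{prop:Smith} and lemma~\ref{lem:Dual}(2), we may apply \eqref{eqn:Fast} to $\sG=\sE_{(\ell)}$, with $w(\sG)=w(\sE)$ and $b=\mu w(\sE)-c$. These numbers do not depend on $\ell$. So a single lower bound on $C$ makes the source of our map vanish at all primes $\ell>M$.

Now let $\ell$ be one of the finitely many remaining primes, and replace $\sE$ with $\sE_{(\ell)}$. Take $\sP$ as in proposition~\ref{prop:Smith}, and $g$, $N$ as in proposition~\ref{prop:Nilpotent}. Form the distinguished triangle
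\[
\sY^{\wedge N}\xrightarrow{g^{\wedge N}}(\mS_k)_{(\ell)}\to\sQ\to\Sigma_{S^1}\sY^{\wedge N}.
\]
The object $\sQ\wedge\sE$ is an iterated extension of the objects $(\sY^{\wedge i}\wedge\sP^\vee\wedge\sE)\wedge\sP$ with $0\le i<N$. By lemma~\ref{lem:Dual}(2), there is a $b$ such that $f_j(\sQ\wedge\sE)$ is $(\mu j-b)$-connective for all $j$. We require that
\[
C>\max\bigl(b,\ w(\sQ\wedge\sE),\ w(\sY^{\wedge N}),\ w(\sE)\bigr).
\]
Consider the following commutative diagram, whose vertical maps are induced by $g^{\wedge N}$:
\[
\xymatrix{
f_n(\sY^{\wedge N}\wedge\sE)\ar[d]&f_n(\sY^{\wedge N}\wedge f_m\sE)\ar[l]_-{\sim}\ar[r]\ar[d]&\sY^{\wedge N}\wedge f_m\sE\ar[d]\\
f_n\sE&f_nf_m\sE\ar[l]_-{\sim}\ar[r]&f_m\sE.
}
\]
The upper left arrow is an isomorphism by lemma~\ref{lem:Dual}(1). The cone of the left vertical map is $f_n(\sQ\wedge\sE)$, so by \eqref{eqn:Fast} this map is surjective on $\Pi_{r,q}(-)(F)$.

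Let $y\in\Pi_{r,q}f_m\sE(F)$ come from $\Pi_{r,q}f_n\sE(F)$. The diagram shows that $y$ lies in the image of $g^{\wedge N}\wedge\id_{f_m\sE}$. Since $L(g^{\wedge N})=0$ over $k$, and hence over $F$, the image of $y$ in $\SH_\et(F)$ is zero. On the other hand, the base change of $f_m\sE$ to $F$ is $m$-effective and $c$-connective, and it is $\ell$-torsion because $m\ge C>w(\sE)$. As $m\ge q+D$, proposition~\ref{prop:Etale}, applied over $F$, gives $y=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{IntroThm:Half}]
Part (1), with twice the constant of theorem~\ref{thm:Half}, follows from that theorem and \eqref{eqn:Stalk}.

For (2), recall that the motivic cohomology of a smooth scheme with coefficients in $\Z/\ell$ vanishes in negative degrees, by the description of $\Z/\ell(j)$ in the proof of lemma~\ref{lem:BL}. The compact object $\sE^\vee$ lies in the thick subcategory generated by finitely many $\Sigma^i_TU_+$ with $U\in\Sm/k$. Hence there is an integer $b$, independent of $\ell$, such that
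\begin{equation}\label{eqn:Negative}
\Pi_{r,q}(M\Z/\ell\wedge\sE)=0\quad\text{for }q+r>b.
\end{equation}
In particular $\Pi_{r,q}(s_0\mS_k\wedge\sE)$ is torsion-free for $q+r>b$. For $j\ge1$, the groups $\Ext^{s,2j}_{MU_*MU}(MU_*,MU_*)$ are finite, and they vanish for $s=0$ \cite{RavGreen}. So lemma~\ref{lem:Slices} and \eqref{eqn:Negative} give $\Pi_{r,q}(s_j\mS_k\wedge\sE)=0$ for $j\ge1$ and $q+r>b+2j$.

Let $j$ be an integer with $q+r>b+2j$, and let $y$ be a torsion element of $(\Pi_{r,q}\sE)_x$. If $j\ge1$, then $y$ dies in $s_0\mS_k\wedge\sE$, so it lifts to $f_1\mS_k\wedge\sE$, and then step by step to $f_j\mS_k\wedge\sE$. If $j\le0$, it lifts because $f_j\mS_k=\mS_k$. Choose $a$ such that $\sE$ is $a$-effective. Then $f_j\mS_k\wedge\sE$ is $(j+a)$-effective, so $y$ lies in $\Fil^{j+a}_\Tate$. This proves (2).
\end{proof}

\begin{proof}[Proof of corollary~\ref{IntroCor:Two}]
Suppose that $\cd_2(k)<\infty$. Then $k$ contains a perfect subfield $k_0$ of finite cohomological dimension. In positive characteristic take the prime field, and otherwise take a non-real finitely generated subfield \cite[II, \S4]{Serre}. Apply proposition~\ref{prop:Smith} over $k_0$ with $M=2$, and extend scalars. We find that $f_n(\mS_k)_{(\ell)}$ is $n/2$-connective for every odd $\ell\neq p$.

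Let $\sE$ be dualizable and $c$-connective; we may assume $r\ge c$. Using lemma~\ref{lem:Dual}(2) at the odd primes, and lemma~\ref{lem:Dual}(3) with theorem~\ref{thm:Linear}(2) at the prime $2$ if $p\neq2$, we obtain $(\Pi_{r,q}f_n\sE)_x=0$ for
\begin{equation}\label{eqn:TwoBound}
n>\max\bigl(w(\sE)+2(r-c),\ q+\cd_2(k)+\dim X+r-c\bigr).
\end{equation}

Conversely, suppose that $\Fil^n_\Tate\Pi_{0,0}\mS_k(k(t))=0$ for some $n\ge2$. We may assume $p\neq2$, as otherwise $\cd_2(k)\le1$. Let $I$ denote the fundamental ideal; it has no odd torsion. The generators $\eta^n[u_1]\cdots[u_n]$ of $I^n$ factor through $\Sigma^n_{\G_m}\mS_k$, so $I(k(t))^n=0$. Every finite extension $k'$ of $k$ is the residue field of a closed point of $\A^1_k$, and the residue map at that point takes $I(k(t))^n$ onto $I(k')^{n-1}$. By the Milnor conjecture \cite{OVV}, $H^{n-1}_\et(k',\Z/2)=0$ for all such $k'$. Therefore $\cd_2(k)<n-1$.
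\end{proof}

\begin{rems}\label{rems:SharpHalf}
We take $k=\CC$ and $\sE=\mS_\CC$, and examine the sharpness of theorem~\ref{IntroThm:Half}(1).\\
1. Let $v\ge0$ and $v+r>0$. Lemma~\ref{lem:Slices} shows, as in the proof of theorem~\ref{IntroThm:Half}(2), that $\Pi_{r,v}s_j\mS_\CC=0$ for $2j\le v+r$. Hence
\begin{equation}\label{eqn:Lower}
\Pi_{r,v}\mS_\CC=\Fil^n_\Tate\Pi_{r,v}\mS_\CC\quad\text{for }n=\max\bigl(v,\lfloor(v+r)/2\rfloor+1\bigr).
\end{equation}
Let $F=\CC(t_1,\ldots,t_D)$ and $v=q+D$. Multiplication by $[t_1]\cdots[t_D]$ embeds $\Pi_{r,v}\mS_\CC(\CC)$ in $\Pi_{r,q}\mS_\CC(F)$ and respects $\Fil^*_\Tate$. So the filtration on the latter group reaches $\max(q+D,\frac12(q+D+r))$ whenever the former is non-zero. This happens for $1\le v\le r$ with $v+r\equiv3\bmod4$, where the $2$-primary part is that of $\pi^s_{v+r}$ \cite{GI}. It also happens for $v>r\ge0$ with $r\equiv0\bmod4$, because of the $\eta$-periodic classes $\mu_{2r+1}$ \cite{AM}.\\
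2. One cannot take $\lambda=1/2$. For an odd prime $\ell$, the class $\beta_1$ lies in an even stem $\pi^s_t=\Pi_{t,0}\mS_\CC(\CC)$ \cite{LevineComp}. By \eqref{eqn:Lower} it has filtration at least $t/2+1$. The filtration is multiplicative, so $\beta_1^\ell$ has filtration at least $r/2+\ell$, where $r=\ell t$. By Toda's computations, $\beta_1^\ell\neq0$ \cite[\S4.4]{RavGreen}, and $\ell$ is arbitrary.
\end{rems}

\appendix
\section{A vanishing line for the Adams-Novikov $E_2$-term}\label{sec:Line}
The result of this appendix is essentially due to J.~Smith; compare \cite[appendix C]{RavOrange}. We include a proof of the form that we need. It uses a higher Steinberg module in place of Smith's explicit idempotent.

\begin{prop}\label{prop:Line}
For each prime $\ell$ and each $M\ge1$ there is a non-zero summand $P$ as in definition~\ref{Def:Smith} such that $E^{s,n}(P)=0$ for $n<Ms$. If $\ell>M$, one can take $P$ to be the $\ell$-local sphere.
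\end{prop}

We halve all topological degrees. Let $\sA$ be the algebra of reduced powers, that is, the mod $\ell$ Steenrod algebra modulo the Bockstein. It acts on the cohomology of spectra with cells in even dimensions. Its dual is
\[
\sA_*=BP_*BP/(\ell,v_1,v_2,\ldots)=\F_\ell[\xi_1,\xi_2,\ldots],\qquad\deg\xi_i=\ell^i-1;
\]
see \cite[\S4.4]{RavGreen}. For $h\ge0$, let $B_h\subset\sA$ be the finite Hopf subalgebra dual to
\[
B_{h*}=\F_\ell[\xi_1,\ldots,\xi_h]/(\xi_1^{\ell^h},\xi_2^{\ell^{h-1}},\ldots,\xi_h^\ell).
\]
It agrees with $\sA$ in degrees less than $(\ell-1)\ell^h$.

\begin{lem}\label{lem:Free}
For each $h\ge0$ there is a non-zero summand $P$ as in definition~\ref{Def:Smith} such that $H^*(P,\F_\ell)$ is free over $B_h$.
\end{lem}

\begin{proof}
For $h=0$ take the sphere. For $h\ge1$ put $a=\ell^h$ and $V=H^*(\CC\P^a,\F_\ell)$. The coaction sends the generator $y$ to $\sum_iy^{\ell^i}\otimes\xi_i$, so the matrix coefficients of $V$ generate $B_{h*}$. Thus the unipotent group scheme $\Spec B_{h*}$ is a closed subgroup of $\SL(V)$. It has height $h$, so it lies in the $h$th Frobenius kernel $\SL(V)_h$.

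Let $\St$ be the Weyl module of $\GL(V)$ with highest weight
\[
\nu=(\ell^h-1)\cdot(a,a-1,\ldots,1,0).
\]
This is the $h$th Steinberg module. It is simple \cite[II.3.19]{Jantzen}, and it is projective over $\SL(V)_h$ \cite[II.10.2]{Jantzen}. Restriction to a closed subgroup of a finite group scheme preserves projectives, and $B_h$ is a local algebra. So $\St$ is free over $B_h$.

Let $m$ be the sum of the entries of $\nu$. Then $\St$ is a $\GL(V)$-summand of $V^{\otimes m}$. Indeed, the polytabloids of shape $\nu$ are highest weight vectors of weight $\nu$ in $V^{\otimes m}$. Since the parts of $\nu$ are distinct, two of them have non-zero pairing under the standard form \cite[lemma 10.4]{James}. The first gives a map $\St\to V^{\otimes m}$. The second gives, by contravariant duality, a map $V^{\otimes m}\to\St$. The composite is non-zero, hence invertible.

The map $\F_\ell[\fS_m]\to\End_{\GL(V)}(V^{\otimes m})$ is surjective \cite[theorem 4.1]{dCP}; here $\GL(V)$ is the algebraic group. So a projector onto $\St$ lifts to an idempotent of $\F_\ell[\fS_m]$, and then to an idempotent $\hat e$ of $\Z_\ell[\fS_m]$. As $\Q[\fS_m]$ is a product of matrix algebras over $\Q$, we can write $\hat e=ue_0u^{-1}$ with $e_0\in\Q[\fS_m]$ idempotent and $u\in\Q_\ell[\fS_m]^\times$. Replacing $u$ with a close rational approximation gives an idempotent $e\in\Z_{(\ell)}[\fS_m]$ congruent to $\hat e$ modulo $\ell$. The corresponding summand $P$ of $(\CC\P^a)^m_+$ has cohomology $\St$.
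\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:Line}]
Choose $h$ with $(\ell-1)\ell^h\ge M$, taking $h=0$ if $\ell>M$. Put $B=B_h$, and let $P$ be as in lemma~\ref{lem:Free}.

Let $H$ be a graded $\sA$-module that is free over $B$ and concentrated in degrees $\ge t$. Then $\sA\otimes_BH$ is free over $\sA$, and so over $B$. The kernel of $\sA\otimes_BH\to H$ is a $B$-summand of it, hence is again free over $B$. This kernel is concentrated in degrees $\ge t+M$. Iterating, we obtain a free resolution of $H$ whose $s$th term lies in degrees $\ge t+Ms$. For $t=0$ this gives
\begin{equation}\label{eqn:AlgLine}
\Ext^{s,n}_\sA(H,\F_\ell)=0\quad\text{for }n<Ms.
\end{equation}

Since $P$ is $\ell$-local, $E^{s,n}(P)$ may be computed with $BP$ in place of $MU$. Filter the comodule $BP_*(P)/\ell$ by the powers of the invariant ideal $J=(v_1,v_2,\ldots)$ of $BP_*/\ell$. The filtration is finite in each degree. As $BP_*P$ is free over $BP_*$, the layers are the $\sA_*$-comodules $J^i/J^{i+1}\otimes H_*(P,\F_\ell)$. Their cobar complexes over $BP_*BP$ and over $\sA_*$ agree. Their duals are concentrated in non-negative degrees, and are free over the Hopf algebra $B$ because $H^*(P,\F_\ell)$ is. By \eqref{eqn:AlgLine}, the $\Ext$ groups of $BP_*(P)/\ell$ vanish for $n<Ms$. In this range, multiplication by $\ell$ is thus surjective on the finitely generated $\Z_{(\ell)}$-module $E^{s,n}(P)$, which must then be zero.
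\end{proof}

\end{document}
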